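\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\rtt}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Poiss}{\mathrm{Poiss}}
\newcommand{\Par}{\overleftarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The frog model on arbitrary Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the frog model with $\Poiss(\lambda)$ inactive particles per vertex on a Galton-Watson tree conditioned to be infinite. For every supercritical offspring distribution $Z$, we prove that there is a constant $\lambda_c\in(0,\infty)$ such that the model is transient for $\lambda\le\lambda_c$ and recurrent for $\lambda>\lambda_c$. Leaves, vertices with one child and infinite mean are all allowed. Michelen and Rosenberg obtained the phase transition when $Z\ge2$ and $\E[Z^{4+\eps}]<\infty$, and the existence of a transient regime in general was conjectured by them and by M\"uller and Wiegel. We also show that $\lambda_c$ is comparable to the harmonic mean of $Z+1$, uniformly over offspring distributions bounded away from criticality.
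\end{abstract}

\maketitle

\section{Introduction}

In the frog model on a rooted graph, one active particle starts at the root and a random number of inactive particles wait at every other vertex. Active particles move as independent discrete time simple random walks. The first visit to a vertex activates all of the particles waiting there. The model is called recurrent if the root is almost surely visited infinitely often, and transient if it is almost surely visited finitely often.

On $\mathbb{Z}^d$, one particle per site gives recurrence in every dimension \cite{TW}. Hoffman, Johnson and Junge \cite{HJJ1,HJJ2} discovered that both behaviors occur on regular trees. In particular, with i.i.d.\ $\Poiss(\lambda)$ particles on the $d$-ary tree, the model passes from transience to recurrence at a critical value of $\lambda$. Johnson and Junge \cite{JJ} proved that this value is of order $d$.

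For Galton-Watson trees, Michelen and Rosenberg \cite{MR} established a phase transition when the offspring distribution satisfies $\P(Z\ge2)=1$ and $\E[Z^{4+\eps}]<\infty$. Their lower bound on the critical value $\lambda_c$ depends on the minimum of $Z$, and their upper bound reads
\[
\log\lambda_c=O\big(\eps^{-1}\log\E[Z^{4+\eps}]+\eps^{-2}\big).
\]
They also found both regimes on every non-amenable tree of bounded degree \cite{MR2}. When $\P(Z\le1)>0$, however, a Galton-Watson tree is amenable, and the usual comparison with branching random walk cannot give transience. M\"uller and Wiegel \cite{MW} obtained a transient regime for bounded $Z$ whose smallest value above $1$ is large in terms of $\P(Z=0)$ and $\P(Z=1)$. Both \cite{MR} and \cite{MW} conjecture that there is a transient regime whenever $\E[Z]>1$, and \cite{MR} asks which offspring distributions have a recurrent regime.

\subsection{Results}

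Let $Z$ take values in $\{0,1,2,\ldots\}$. Write $f(s)=\E[s^Z]$, and let $q$ be the extinction probability. Recall that $q<1$ and $f'(q)<1$ whenever $\E[Z]>1$.

\begin{theorem}\label{th:main}
Let $Z$ be any offspring distribution with $1<\E[Z]\le\infty$. There is a constant $\lambda_c\in(0,\infty)$ such that, on almost every infinite Galton-Watson tree, the frog model with i.i.d.\ $\Poiss(\lambda)$ particles per non-root vertex is transient for all $\lambda\le\lambda_c$ and recurrent for all $\lambda>\lambda_c$. Moreover,
\begin{equation}\label{eq:main}
\frac1K\le \lambda_c\,\E\Big[\frac1{Z+1}\Big]\le K,
\end{equation}
where $K<\infty$ depends only on a positive lower bound for $(1-q)(1-f'(q))$.
\end{theorem}

If $\P(Z\ge2)=1$ then $(1-q)(1-f'(q))=1$. Thus, in the setting of \cite{MR}, the bound \eqref{eq:main} determines $\lambda_c$ up to an absolute constant. The same is true whenever $\P(Z\le1)\le1/4$, since then $q\le1/3$ and $f'(q)\le3/4$.

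Theorem \ref{th:main} removes both hypotheses of \cite{MR}, which settles the conjecture and the question above. M\"uller and Wiegel state the conjecture for arbitrary i.i.d.\ particle counts, and Theorem \ref{th:trans} proves it in that form. To our knowledge, transience at $\lambda=\lambda_c$ is new even on regular trees. Finally, \eqref{eq:main} shows that $\lambda_c$ is not a function of $\E[Z]$, answering another question from \cite{MR} (Corollary \ref{cor:mean}).

Section \ref{sec:01} proves a $0$-$1$ law, which reduces the theorem to deciding when a single probability $\alpha(\lambda)$ is positive. Section \ref{sec:tools} collects facts about escape probabilities.

Transience is proved in Section \ref{sec:trans}. We weight the particles by a superharmonic function, as in \cite{HJJ1,MR}, but make no comparison with branching random walk. Instead we use the fact that the probability of visiting a vertex does not depend on the subtree below it. Averaging over that subtree shows that the weight lost in reaching the vertex exceeds the weight of the particles found there.

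Recurrence occupies Sections \ref{sec:rec} and \ref{sec:prop}. From \cite{HJJ1,HJJ2,JJ} we take the idea of passing to a smaller process that satisfies a recursion, and from \cite{MR} the idea of weighting subtrees by harmonic measure. We do not iterate the recursion. We integrate it against the invariant measure of the harmonic flow, so that its main terms cancel exactly. What remains is a gain of order $\E[1/(Z+1)]$ from new particles and a loss of order $1/\lambda$ from unvisited children. Section \ref{sec:crit} uses the same cancellation to treat $\lambda=\lambda_c$, and Section \ref{sec:q} contains an example and open questions.

\subsection{Notation}

Throughout, $Z$ is supercritical and
\[
\theta=\E\Big[\frac1{Z+1}\Big],\qquad \delta=(1-q)(1-f'(q)).
\]
Outside of Section \ref{sec:crit}, the letter $K$ denotes a finite constant that depends only on a positive lower bound for $\delta$ and may change from line to line. The constant $K_p$ may also depend on $p$.

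\subsubsection*{Trees}
The root is $\rtt$, the parent of $x$ is $\Par{x}$, and $T(x)$ is the subtree formed by $x$ and its descendants. We write $y\le x$ if $x\in T(y)$. Vertices carry their Ulam-Harris labels. The random tree $\bT$ is a Galton-Watson tree that is \emph{not} conditioned on survival, and the children of its root are $1,\ldots,Z$.

Let $T^+$ be $T$ together with a new vertex $\rho$, the parent of $\rtt$. For $x\in T$, let $c_x$ be the probability that simple random walk on $T^+$ started at $x$ never hits $\Par{x}$. This depends only on $T(x)$. Let $C_x$ be the sum of $c_y$ over the children $y$ of $x$, and let $H(x)$ be the probability that the walk from $x$ hits $\rho$. The Markov property gives
\begin{equation}\label{eq:cond}
c_x=\frac{C_x}{1+C_x},\qquad H(x)=\prod_{y\le x}\frac1{1+C_y}.
\end{equation}
We abbreviate $c=c_\rtt$ and $C=C_\rtt$. Almost surely, $c_x>0$ exactly when $\bT(x)$ is infinite (Lemma \ref{lem:moments}), and we only consider trees with this property.

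\subsubsection*{Frog models}
The \emph{planted frog model} on $T$ starts with one active particle at $\rtt$ and i.i.d.\ numbers of inactive particles at all vertices of $T$. Those at $\rtt$ are activated at once. Particles walk on $T^+$ and are stopped at $\rho$. Let $a(T)$ be the probability that no particle reaches $\rho$, and put
\[
\alpha=\E[a(\bT)].
\]
We write $\alpha(\lambda)$ when the counts are $\Poiss(\lambda)$. This is a nonincreasing function of $\lambda$.

For a finite set $U$ of labels, define $\alpha_U$ in the same way after deleting the inactive particles outside of $U$. Every active particle was activated through a finite chain of particles, so
\begin{equation}\label{eq:inf}
\alpha=\inf_U\alpha_U.
\end{equation}

\section{A $0$-$1$ law}\label{sec:01}

In this section the particle counts are i.i.d.\ copies of an arbitrary random variable $\eta\in\{0,1,2,\ldots\}$.

\begin{theorem}\label{th:01}
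If $\alpha>0$, then the frog model is transient on almost every infinite Galton-Watson tree. If $\alpha=0$ and $\P(\eta=0)>0$, then it is recurrent on almost every infinite Galton-Watson tree.
\end{theorem}

For trees without leaves, the dichotomy between transience and recurrence is \cite[Theorem 2.1]{MR}. A weaker law that allows leaves is \cite[Theorem 1.1]{MW}. We follow the outline of \cite{MR}, with L\'evy's $0$-$1$ law in place of ergodicity.

\subsection{Augmented Galton-Watson trees}

The augmented Galton-Watson tree consists of two independent copies of $\bT$ whose roots are joined by an edge. It is rooted at the root of the first copy. Its law is invariant under moving the root to a uniformly chosen neighbor \cite{LPP}, because the edge that is crossed again separates two independent copies of $\bT$.

\begin{lemma}\label{lem:aug}
Suppose $\alpha>0$. Run the frog model on the augmented tree, with inactive particles at every vertex including the root. Almost surely on the event that the tree is infinite, no vertex is visited infinitely often.
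\end{lemma}

\begin{proof}
Assign a trajectory to each particle in advance, and let $(Y_k)_{k\ge0}$ be that of the initial particle. Let $\mathcal V_k$ be the event that every vertex is visited when this trajectory is replaced by $(Y_{k+l})_{l\ge0}$. Then $\mathcal V_{k+1}\subset\mathcal V_k$, and by invariance these events all have the same probability. Hence they agree almost surely.

Let $\tau_n$ be the time at which $Y$ first reaches distance $n\ge 1$ from the root. Let $\mathcal E_n$ be the event that $\tau_n<\infty$ and that the process started from $(Y_{\tau_n+l})_{l\ge0}$ never visits the parent of $Y_{\tau_n}$. Generate the steps of the inactive particles from independent uniform variables. Let $\mathcal F_n$ be generated by the tree up to level $n$, the walk $Y$ up to time $\tau_n$, and the counts and uniform variables of the particles at levels less than $n$.

On $\{\tau_n<\infty\}$, the $\sigma$-field $\mathcal F_n$ contains no information about the subtree below $Y_{\tau_n}$, its particles, or the later steps of $Y$. So $\P(\mathcal E_n\mid\mathcal F_n)=\alpha$ on this event. The event $\mathcal E=\bigcup_n\mathcal E_n$ is measurable with respect to $\bigvee_n\mathcal F_n$. By L\'evy's $0$-$1$ law, $\one_{\mathcal E}=\lim_n\P(\mathcal E\mid\mathcal F_n)\ge\alpha>0$ almost surely when the tree is infinite.

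On $\mathcal E$ some $\mathcal V_k$ fails, and so almost surely $\mathcal V_0$ fails. On the other hand, if one vertex is visited infinitely often then almost surely all vertices are, by the conditional Borel-Cantelli lemma.
\end{proof}

\subsection{Returning to Galton-Watson trees}

The next lemma is the pausing argument of \cite{MR}; see also \cite{MW}.

\begin{lemma}\label{lem:join}
For $j=1,2$, let $T^j$ be an infinite rooted tree, and let $\beta_j$ be the probability that the frog model on $T^j$ visits the root infinitely often. Join the roots by an edge. With probability at least $\beta_1\beta_2$, the frog model on the resulting tree visits one of the two roots infinitely often.
\end{lemma}

\begin{proof}
We may delete the inactive particles at the two roots. We may also move the active particles one at a time, in any order that does not look at future steps. Each particle then covers an initial part of its trajectory, so the number of visits can only decrease.

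Take independent frog models on $T^1$ and $T^2$, and list the steps of each, putting simultaneous steps in a fixed order. Cut each list into phases, with a new phase beginning at every step out of the root. Just before a phase of model $j$, a designated particle is about to leave the root of $T^j$.

On the joined tree, let a single particle, the token, play the part of both designated particles. At first the token is the initial particle. It walks until it steps from the root of some $T^j$ to a child in $T^j$. This child is uniform, so we may identify the step with the first step of the next phase of model $j$. The remaining steps of that phase start from non-root vertices, and we copy them. When the phase ends, the new designated particle of model $j$ becomes the token. With probability $\beta_1\beta_2$ both models have infinitely many phases, and then this procedure is repeated infinitely often.
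\end{proof}

\begin{proof}[Proof of Theorem \ref{th:01}]
Let $\beta$ be the probability that $\bT$ is infinite and its root is visited infinitely often. If $\alpha>0$, then Lemmas \ref{lem:aug} and \ref{lem:join} give $\beta^2=0$.

For the second statement, let $T$ be an infinite tree on which the root has finitely many visits with positive probability. There is then a finite set $U$ such that, with positive probability, all of the initially inactive particles that visit the root come from $U$. Removing the particles in $U$ can only shrink the visited set, and $U$ is empty of particles with positive probability. Hence, with positive probability, only the initial particle visits the root.

It follows that there are a time $n$ and a child $j$ of the root such that, with positive probability, the initial particle steps from $\rtt$ to $j$ at time $n$ and never returns, while no other particle visits $\rtt$. Discarding the first $n$ steps and using the Markov property gives $a(T(j))>0$. If $\alpha=0$, then the set of such trees $T$ is null.
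\end{proof}

\section{Basic tools for escape probabilities}\label{sec:tools}

\subsection{Moment bounds}

Let $\Gamma_n$ be a sum of $n$ independent copies of $c$. Given $Z=n$, the variable $C$ has the law of $\Gamma_n$. The following routine bounds are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:moments}
Almost surely $c>0$ when $\bT$ is infinite. For all $p\ge1$ and $n\ge0$:
\begin{enumerate}
\item[(i)] $\E[c^{-p};c>0]\le K_p$ and $\E[c]\ge\E[c^2]\ge1/K$.
\item[(ii)] Each of $\E[(1+\Gamma_n)^{-p}]$, $\P(\Gamma_n<1)$ and $\E[\Gamma_n^{-p};\Gamma_n>0]$ is at most $K_p(n+1)^{-p}$.
\item[(iii)] The number of vertices satisfies $\E[|\bT|;|\bT|<\infty]\le\theta/\delta$.
\end{enumerate}
\end{lemma}

A small escape probability forces $H$ to decay slowly.

\begin{lemma}\label{lem:ray}
If $c>0$ and $\gamma$ is an infinite self-avoiding path in $T$ starting at $\rtt$, then $1+\sum_{x\in\gamma}H(x)\ge1/(2c)$.
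\end{lemma}

\begin{proof}
By \eqref{eq:cond}, we have $H(\Par{x})-H(x)=c_xH(\Par{x})=C_xH(x)\ge c_yH(x)$ for each child $y$ of $x$. Thus the decrements of $H$ along $\gamma$ are nonincreasing, and the first is $H(\rho)-H(\rtt)=c$. The left side is therefore at least $\sum_{n\ge0}(1-nc)_+\ge1/(2c)$.
\end{proof}

\subsection{An invariance property of the harmonic measure}

When $C>0$, the walk conditioned to avoid $\rho$ escapes through the child $i$ with probability $h_i=c_i/C$. Let $\bT_*$ be a copy of $\bT$ that is independent of everything else, with associated quantities $c_*$ and $C_*$. Define
\[
\kappa=\frac{c_*C}{c_*+C}=\Big(1+\frac1C+\frac1{C_*}\Big)^{-1},
\]
with $\kappa=0$ if either tree is finite. Note that $\kappa\le c\le\min(1,C)$. An expression multiplied by $\kappa$ or $h_i$ is taken to be zero when that factor vanishes.

The next lemma describes the invariant measure of the harmonic flow. This measure was constructed in \cite{LPP} and made explicit by Lin \cite{Lin} and Rousselin \cite{Rou}. We include the short proof.

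\begin{lemma}\label{lem:inv}
For every bounded measurable function $F$ of a rooted tree,
\[
\E[\kappa F(\bT)]=\E\Big[\kappa\sum_{i=1}^Zh_iF(\bT(i))\Big].
\]
\end{lemma}

\begin{proof}
Given $Z=n$, the trees $\bT_*,\bT(1),\ldots,\bT(n)$ are i.i.d. The quantity $\kappa h_i=c_*c_i/(c_*+c_1+\dots+c_n)$ is unchanged by exchanging $\bT_*$ and $\bT(i)$. So the right side equals $\E[\kappa F(\bT_*)]$. This equals the left side because $\kappa$ is symmetric in $\bT$ and $\bT_*$.
\end{proof}

\section{Transience}\label{sec:trans}

\begin{theorem}\label{th:trans}
Let the particle counts be i.i.d.\ with mean $\lambda$. If $\lambda\theta\le1/K$, then $\alpha>0$, and the frog model is transient on almost every infinite Galton-Watson tree.
\end{theorem}

\subsection{A superharmonic weight}

Put $\varphi(\rho)=1$ and
\[
\varphi(x)=\prod_{y\le x}\frac2{2+C_y}\qquad(x\in T),
\]
so that $H\le\varphi\le1$. Since $C_x/(2+C_x)=c_x/(2-c_x)$, every $y\in T$ satisfies
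\begin{equation}\label{eq:super}
\sum_{z\sim y}\big(\varphi(y)-\varphi(z)\big)=\varphi(y)\sum_{x:\Par{x}=y}\Big(\frac{c_x}{2-c_x}-\frac{c_x}2\Big)\ge\frac{\varphi(y)}4\sum_{x:\Par{x}=y}c_x^2.
\end{equation}

The value $\varphi(\Par{x})$ depends on $T(x)$ only through $c_x$. For $t\in[0,1]$, let $\Phi_x(t)$ be the value obtained by substituting $t$ for $c_x$ and recomputing the ancestors of $x$ by \eqref{eq:cond}. The function $\Phi_x$ does not depend on $T(x)$, and $\Phi_\rtt\equiv1$.

\begin{lemma}\label{lem:Phi}
For every $x\in T$ we have $\Phi_x(1)\le\varphi(\Par{x})\le\Phi_x(1)/c_x$. If $x\ne\rtt$, $c_x=0$ and $C_{\Par{x}}\ge1$, then $\varphi(\Par{x})\le2\Phi_x(1)$.
\end{lemma}

\begin{proof}
We may assume $x\ne\rtt$. Put $y=\Par{x}$ and $s=C_y-c_x$. After the substitution, $c_z$ and $C_z$ are nondecreasing in $t$ for all $z\le y$. Hence $\Phi_x$ is nonincreasing, which is the lower bound.

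When $s+t>0$, iterating the identity $C_z\varphi(z)=\frac{2c_z}{2-c_z}\varphi(\Par{z})$ gives
\[
(s+t)\Phi_x(t)=\frac{2c_\rtt}{2-c_\rtt}\prod_{\rtt<z\le y}\Big(\frac2{2-c_z}\cdot\frac{c_z}{C_{\Par{z}}}\Big).
\]
Each factor is nondecreasing in $t$, because $C_{\Par{z}}-c_z$ does not depend on $t$. Therefore $\Phi_x(t)\le\frac{s+1}{s+t}\Phi_x(1)$, and both upper bounds follow.
\end{proof}

\subsection{Averaging over the subtree below a vertex}

\begin{proof}[Proof of Theorem \ref{th:trans}]
Consider the planted model with inactive particles only in a finite set $U$. Let $u(x)$ be the probability, given the tree, that $x$ is visited. This does not depend on $\bT(x)$. Consequently, for every nonnegative function $F$ of a rooted tree,
\begin{equation}\label{eq:factor}
\E\sum_{x\in\bT}u(x)\Phi_x(1)F(\bT(x))=\Sigma\cdot\E[F(\bT)],\qquad\text{where }\Sigma=\E\sum_{x\in\bT}u(x)\Phi_x(1).
\end{equation}

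We first show that
\begin{equation}\label{eq:create}
\E\Big[\sum_{x\in\bT}u(x)\varphi(x);\ c>0\Big]\le K\theta\Sigma.
\end{equation}
Call $T(z)$ a bush attached to $y=\Par{z}$ if $T(z)$ is finite and $T(y)$ is infinite. On such a bush $\varphi=\varphi(y)$ and $u\le u(z)\le u(y)$. Let $V_y$ be the total number of vertices in the bushes attached to $y$. On an infinite tree, Lemma \ref{lem:Phi} bounds the contributions to the sum in \eqref{eq:create} as follows.
\begin{itemize}
\item A vertex $y$ with $C_y>0$ contributes at most $u(y)\frac{\Phi_y(1)}{c_y}\frac{2}{2+C_y}\le 2u(y)\Phi_y(1)/C_y$.
\item If $0<C_y<1$, the bushes attached to $y$ together contribute at most $2u(y)\Phi_y(1)V_y/C_y^2$.
\item If $C_y\ge1$, a bush $T(z)$ attached to $y$ contributes at most $2u(z)\Phi_z(1)|T(z)|$.
\end{itemize}
By \eqref{eq:factor}, the left side of \eqref{eq:create} is at most
\[
2\Sigma\Big(\E[C^{-1};C>0]+\E[V_\rtt C^{-2};C>0]+\E[|\bT|;|\bT|<\infty]\Big).
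\]
The first and third expectations are at most $K\theta$ by Lemma \ref{lem:moments}. So is the second, since given $Z=n\ge 1$ it equals $n\,\E[|\bT|;|\bT|<\infty]\,\E[\Gamma_{n-1}^{-2};\Gamma_{n-1}>0]$. This proves \eqref{eq:create}.

Now fix the tree. For a walk started at $z$ and stopped at $\rho$, let $N_z(x)$ be the expected number of steps from $\Par{x}$ to $x$. The total expected decrease of $\varphi$ along this walk is at most $\varphi(z)$. So \eqref{eq:super} gives
\[
\frac14\sum_{x\ne\rtt}N_z(x)\varphi(\Par{x})c_x^2\le\varphi(z).
\]
We sum this over all activated particles. The event that $z$ is visited is independent of the particles at $z$, and each visited $x\ne\rtt$ is entered at least once from its parent. Hence
\[
\frac14\sum_{x\ne\rtt}u(x)\varphi(\Par{x})c_x^2\le1+\lambda\sum_{z\in U\cap T}u(z)\varphi(z).
\]
The left side vanishes on finite trees. By Lemma \ref{lem:Phi} and \eqref{eq:factor}, its expectation is at least $\frac14\E[c^2](\Sigma-1)$. The right side is at most $1+\lambda|U|$, so $\Sigma<\infty$. Using \eqref{eq:create}, we obtain
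\[
\tfrac14\E[c^2](\Sigma-1)\le1+K\lambda\theta\Sigma.
\]
If $K\lambda\theta\le\E[c^2]/8$, it follows that $\Sigma\le10/\E[c^2]$, whatever the set $U$.

The initial particle avoids $\rho$ with probability $\E[c]$, and it can do so only when $c>0$. A first moment bound on the other particles gives
\[
\alpha_U\ge\E[c]-\lambda\,\E\Big[\sum_{x\in\bT}u(x)H(x);\ c>0\Big]\ge\E[c]-K\lambda\theta\Sigma.
\]
By Lemma \ref{lem:moments}(i), this is at least $\E[c]/2$ once $\lambda\theta$ is small enough in terms of $\delta$. Now apply \eqref{eq:inf} and Theorem \ref{th:01}.
\end{proof}

\section{Recurrence}\label{sec:rec}

From here on the particle counts are $\Poiss(\lambda)$ with $\lambda>0$.

\begin{theorem}\label{th:rec}
If $\lambda\theta\ge K$, then $\alpha(\lambda)=0$, and the frog model is recurrent on almost every infinite Galton-Watson tree.
\end{theorem}

We introduce a smaller process that satisfies a recursion, and then deduce the theorem from Proposition \ref{pr:loss}. That proposition is proved in Section \ref{sec:prop}.

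\subsection{The confined frog model}

\begin{defn}
Let $T$ be infinite. The \emph{confined frog model} on $T$ is obtained from the planted model in two steps. First condition the initial particle never to hit $\rho$. Then delete every inactive particle whose trajectory would hit $\rho$. If $A$ is the set of vertices visited in this model, put
\[
w=\sum_{x\in A}H(x)\in(0,\infty],\qquad X=\frac wc,\qquad r=c.
\]
For finite $T$, put $w=1$ and $r=1/2$.
\end{defn}

By Poisson thinning, the deleted particles are independent of $A$, and the number of them at $x$ is $\Poiss(\lambda H(x))$. Nothing reaches $\rho$ in the planted model exactly when the initial particle avoids $\rho$ and no deleted particle lies in $A$. Therefore
\begin{equation}\label{eq:alpha}
\alpha(\lambda)=\E[ce^{-\lambda w}].
\end{equation}
The set $A$ contains an infinite path from the root. So \eqref{eq:cond} and Lemma \ref{lem:ray} give
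\begin{equation}\label{eq:wc}
w\ge\frac1{Z+1}\quad\text{and}\quad\frac1c\le2(1+w)\qquad\text{on }\{c>0\}.
\end{equation}
We measure how far $w$ is from being infinite by
\[
b=b(\lambda)=\E[(1+w)^{-5};c>0].
\]
By \eqref{eq:alpha}, $b=0$ if and only if $\alpha(\lambda)=0$.

Write $r_j$ for the value of $r$ on $T(j)$. Call a child $j$ of the root \emph{eligible} if $c_j>0$ or $C\ge1$. The next lemma describes the spread of activity among the eligible children as an epidemic, in the threshold form due to Sellke \cite{Sel}.

\begin{lemma}\label{lem:recursion}
Given an infinite tree $T$, we can couple $w$ with independent random variables $I,w_1,\ldots,w_Z,\xi_1,\ldots,\xi_Z$ so that the following holds. The index $I$ equals $i$ with probability $h_i$, the variable $w_j$ has the law of $w$ on $T(j)$, and $\xi_j$ is exponential with rate $r_j$. For $J\subset\{1,\ldots,Z\}$, put
\[
\sigma(J)=\frac\lambda{Z+1}\Big(1+\sum_{j\in J}w_j\Big).
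\]
Let $S$ be the smallest set that contains $I$ and every eligible $k$ with $\xi_k\le\sigma(S)$. Then
\begin{equation}\label{eq:recursion}
w\ge\frac1{1+C}\Big(1+\sum_{j\in S}w_j\Big).
\end{equation}
\end{lemma}

\begin{proof}
Call an inactive particle in $T(j)$ internal if its trajectory avoids $\rtt$. For any other inactive particle, consider its trajectory from its first visit to $\rtt$ onward. Give it type $k$ if its next step is to the eligible child $k$ and one of the following holds:
\begin{itemize}
\item $c_k>0$ and the particle never returns to $\rtt$;
\item $c_k=0$, the particle never hits $\rho$, and an independent trial with success probability $1/(2c)$ succeeds.
\end{itemize}
In the second case $C\ge1$, so $1/(2c)\le1$. In both cases, a particle that visits $\rtt$ has type $k$ with probability $r_k/(Z+1)$. The internal particles and the particles of each type form independent Poisson processes, and none of them is deleted in the confined model.

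Let $I$ be the child entered by the initial particle after its last visit to $\rtt$, and say that this particle infects $I$. We process the root first, and then the infected children one at a time. Processing $j$ begins with the construction of a set $A_j\subset A$. For the root, and for a child with $c_j=0$, take $A_j=\{j\}$ and $w_j=1$. If $c_j>0$, the remaining trajectory of the particle that infected $j$ is a walk from $j$ conditioned to avoid $\rtt$. Together with the internal particles of $T(j)$, it generates a confined frog model on $T(j)$. Let $A_j$ and $w_j$ be the values of $A$ and $w$ for that model.

Next reveal how many particles of each type start at each vertex of $A_j$, but not their trajectories. An uninfected child whose type occurs is infected by the first particle of that type in some fixed order. The totals for the different types $k$ are independent Poisson variables with means $\lambda w_jr_k/(Z+1)$, and an infinite mean makes infection certain.

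Each $w_j$ is built from randomness that had not yet been revealed. We may therefore regard all of the $w_j$ as sampled independently in advance. By the lack of memory of the exponential distribution, the process then has the same law as the one that infects an eligible $k$ as soon as $\xi_k\le\sigma(J)$, where $J$ is the set of processed children. Its final infected set is $S$.

Finally, $A$ contains $\rtt$ and the sets $A_j$ for $j\in S$. By \eqref{eq:cond}, $\sum_{x\in A_j}H(x)=w_j/(1+C)$, and \eqref{eq:recursion} follows.
\end{proof}

We sample the $w_j$ and $\xi_j$ in the same way when $\bT$ is finite. Given $Z$, the triples $(c_j,w_j,\xi_j)$ are then i.i.d., and $(c_j,w_j)$ has the law of $(c,w)$. Put $X_j=w_j/c_j$ when $c_j>0$. By Lemma \ref{lem:inv}, every bounded measurable $\psi$ on $[0,\infty]$ satisfies
\begin{equation}\label{eq:stat}
\E[\kappa\psi(X)]=\E\Big[\kappa\sum_ih_i\psi(X_i)\Big]=\E[\kappa\psi(X_I)].
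\end{equation}

\subsection{Proof of recurrence}

On $\{c>0\}$, let $B$ be the number of eligible children with finite subtrees. Define the gain and the loss by
\[
g=\frac{1+B}{Z+1}\le1,\qquad L=\frac1C\sum_{j\notin S,\ j\text{ eligible}}\min(1,w_j).
\]
The main estimate is the following bound on the loss.

\begin{prop}\label{pr:loss}
For all $\lambda>0$ and $t\ge0$,
\[
\E[\kappa L;X_I>t]\le\frac K{\min(\lambda,\lambda^{11})}\Big(\E[(1+w)^{-10};c>0,X>t]+b^2\Big).
\]
\end{prop}

The next two lemmas show that the loss must balance the gain.

\begin{lemma}\label{lem:jensen}
Let $\psi:[0,\infty)\to[0,1]$ be convex, nonincreasing and $1$-Lipschitz, and extend it to $\infty$ by continuity. On $\{c>0\}$,
\[
\psi(X)\le\sum_ih_i\psi(X_i+g)+L.
\]
\end{lemma}

\begin{proof}
Let $B'$ count the eligible children outside of $S$ that have finite subtrees. Divide \eqref{eq:recursion} by $c$ and use $C\le Z+1$ to get
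\[
X\ge\frac{1+B-B'}C+\sum_{i\in S}h_iX_i\ge\sum_ih_i\big(g+X_i\one_{i\in S}\big)-\frac{B'}C.
\]
The Lipschitz property and Jensen's inequality give $\psi(X)\le\sum_ih_i\psi(g+X_i\one_{i\in S})+B'/C$. For $i\notin S$ with $c_i>0$, we have
\[
h_i\big(\psi(g)-\psi(g+X_i)\big)\le h_i\min(1,X_i)\le\min(1,w_i)/C.
\]
These bounds and $B'/C$ add up to $L$.
\end{proof}

\begin{lemma}\label{lem:gain}
For all $\lambda>0$ we have $\theta b\le K\,\E[\kappa L]$.
\end{lemma}

\begin{proof}
Take $\psi(x)=1/(1+x)$. Since $g\le1$, we have $\psi(x)-\psi(x+g)\ge g\psi(x)^2/2$. So Lemma \ref{lem:jensen} and \eqref{eq:stat} yield
\[
\E[\kappa L]\ge\frac12\,\E\Big[g\sum_i\kappa h_i\psi(X_i)^2\Big].
\]
We have $\kappa h_i\ge c_*c_i/(Z+1)$. If $c_i>0$, then \eqref{eq:wc} gives $c_i\psi(X_i)^2=c_i^3/(c_i+w_i)^2\ge(1+w_i)^{-5}/8$. Hence
\[
\E[\kappa L]\ge\frac{\E[c]}{16}\,\E\Big[\frac{1+B}{(Z+1)^2}\sum_{i=1}^Z\one_{c_i>0}(1+w_i)^{-5}\Big].
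\]
Given $Z=n\ge2$ and $(c_i,w_i)$, the mean of $B$ is at least $(n-1)q\,\P(\Gamma_{n-2}\ge1)$. By Lemma \ref{lem:moments}(ii), this probability is at least $1/2$ for $n\ge K$. It follows that the conditional mean of $1+B$ is at least $(1+(n+1)q)/K$ for every $n\ge1$. Therefore
\[
\E[\kappa L]\ge\frac bK\,\E\Big[\frac1{Z+1}+q;\ Z\ge1\Big]\ge\frac{(1-q)\theta b}K.
\]
The last step uses $q\ge\P(Z=0)$ and $\P(Z\ge1)\ge1-q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rec}]
As $\theta\le1$, we may assume $\lambda\ge1$. Lemma \ref{lem:gain} and Proposition \ref{pr:loss} with $t=0$ give $\theta b\le Kb/\lambda$. If $\lambda\theta>K$ then $b=0$, and so $\alpha(\lambda)=0$. Now apply Theorem \ref{th:01}.
\end{proof}

\section{Proof of Proposition \ref{pr:loss}}\label{sec:prop}

\subsection{Sketch of the proof}

An eligible child $j$ avoids infection only if $\xi_j>\sigma(S)$. We thus need a lower bound on $\sigma(S)$ that is uniform in the number of children. Define
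\[
m(y)=\lambda\,\E[r\min(w,1+y)]\qquad(0\le y\le\infty).
\]
We will show that the epidemic keeps growing until $\sigma(S)$ is of order $m(w_I)$. There are two lower bounds for $m(w_I)$. The first says that it is at least of order $\lambda$ times the mean cost of missing a child, and this produces the factor $1/\lambda$. The second says that it is large when $w_I$ is large and $b$ is small, and this produces the remaining factor.

To make the bound independent of $j$, we remove $j$ from the epidemic. For distinct children $i$ and $j$, put $C_{ij}=C-c_i-c_j$. If $C_{ij}<1$, let $S_{ij}=\{i\}$. If $C_{ij}\ge1$, then all children are eligible, and we let $S_{ij}$ be the smallest set that contains $i$ and every $k\ne j$ with $\xi_k\le\sigma(S_{ij})$. Write $\sigma_{ij}=\sigma(S_{ij})$.

Given $Z$, the variables $C_{ij}$ and $\sigma_{ij}$ are functions of the triples $(c_k,w_k,\xi_k)$ with $k\ne j$. Since $S_{Ij}\subset S$, \eqref{eq:recursion} gives
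\begin{equation}\label{eq:sigma}
\sigma_{Ij}\le\sigma(S)\le\lambda w\qquad(j\ne I).
\end{equation}

\subsection{Growth of the epidemic}

We use Chernoff's bound in the following form. If a sum of independent $[0,1]$-valued variables has mean $\mu$, then it is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

\begin{lemma}\label{lem:epi}
For all $p\ge1$ and $n\ge2$,
\[
\E\big[(1+\sigma_{12})^{-p}\,\big|\,Z=n,c_1,w_1\big]\le K_p(1+m(w_1))^{-p}.
\]
\end{lemma}

\begin{proof}
We work under the conditioning and may assume $w_1<\infty$. Write $\sigma=\sigma_{12}$, $N=n+1$, $M=\lambda(1+w_1)$ and $m=m(w_1)\le M$. As the left side is at most $1$, it suffices to show that $R=m/(1+\sigma)$ satisfies $\E[R^p]\le K_p$.

We always have $\sigma\ge M/N$, and hence $R\le N$. This settles the case $n\le4$. Together with Lemma \ref{lem:moments}(ii), it also gives $\E[R^p;C_{12}<1]\le K_p$.

Suppose $n\ge5$, so that $n-2\ge N/2$. For $l\ge0$, define
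\[
t_l=\frac{2^lM}N,\qquad y_l=\frac m{\max(t_l,1)},\qquad\mathcal D_l=\{C_{12}\ge1,\ t_l\le\sigma<2t_l\}.
\]
These events cover $\{C_{12}\ge1,\sigma<\infty\}$, and $R\le y_l$ on $\mathcal D_l$. On $\mathcal D_l$, every $k\ge3$ with $\xi_k\le t_l$ belongs to $S_{12}$. Thus on $\mathcal D_l$,
\[
Q_l:=\sum_{k=3}^n\min\Big(\frac{\lambda w_k}M,1\Big)\one_{\xi_k\le t_l}\le\frac{N\sigma}M\le2^{l+1}.
\]
The summands of $Q_l$ are independent. Since $1-e^{-rt}\ge r\min(t,1)/2$ for $r\le1$, we have
\[
\E[Q_l]\ge(n-2)\frac{m\min(t_l,1)}{2M}\ge\frac{2^ly_l}4.
\]
If $y_l\ge16$, then Chernoff's bound gives $\P(\mathcal D_l)\le\exp(-2^ly_l/32)$. Consequently
\[
\E[R^p;C_{12}\ge1]\le16^p+\sum_{l\ge0}\sup_{y>0}y^pe^{-2^ly/32}\le16^p+K_p\sum_{l\ge0}2^{-lp}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $F$ and $G$ be nonnegative measurable functions of $(c,w)$, and write $F_j$ and $G_j$ for their values at $(c_j,w_j)$. For all $p\ge1$,
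\[
\E\Big[\frac\kappa CF_I\sum_{j\ne I}G_j(1+\sigma_{Ij})^{-p}\Big]\le K_p\,\E[G]\;\E\big[F\cdot(1+m(w))^{-p};c>0\big].
\]
\end{lemma}

\begin{proof}
Both $\kappa$ and $c_i$ are at most $\min(1,C)$. Hence
\[
\frac{\kappa h_i}C\le\one_{c_i>0}\min(1,C^{-2})\le\frac{4\cdot\one_{c_i>0}}{(1+C_{ij})^2}.
\]
Condition on $Z=n\ge2$ and average over $I$. By symmetry and the independence of the triples, the conditional expectation is at most
\[
4n^2\,\E[G]\;\E\big[\one_{c_1>0}F_1(1+C_{12})^{-2}(1+\sigma_{12})^{-p}\,\big|\,Z=n\big].
\]
Now condition on $(c_1,w_1)$ as well, and apply the Cauchy-Schwarz inequality to the last two factors. By Lemmas \ref{lem:moments}(ii) and \ref{lem:epi}, their product has conditional mean at most $K_pn^{-2}(1+m(w_1))^{-p}$. The resulting bound does not depend on $n$.
\end{proof}

\subsection{Bounding the loss}

\begin{lemma}\label{lem:m}
For all $p\ge1$ and $y\in[0,\infty]$,
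\begin{align}
\E[r^{-p}\min(1,w)]&\le K_p\,m(0)/\lambda,\label{eq:m1}\\
(1+m(y))^{-5}&\le K\min(1,\lambda)^{-5}\big((1+y)^{-5}+b\big).\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
Recall that $m(0)/\lambda=\E[r\min(1,w)]$. On $\{r\ge1/2\}$ we have $r^{-p}\le2^{p+1}r$. On $\{r<1/2\}$ we have $0<C<1$ and $1/r\le2/C$. So Lemma \ref{lem:moments}(ii) gives
\[
\E[r^{-p};r<1/2]\le K_p\,\E\Big[\frac1{Z+1};Z\ge1\Big].
\]
On the other hand, $c\ge c_1/2$ when $Z\ge1$. Together with \eqref{eq:wc}, this shows that
\[
\E[r\min(1,w)]\ge\E\Big[\frac c{Z+1}\Big]\ge\frac{\E[c]}2\,\E\Big[\frac1{Z+1};Z\ge1\Big].
\]
This proves \eqref{eq:m1}.

For \eqref{eq:m2}, put $W=1+\min(w,y)$. Then $1+m(y)\ge\min(1,\lambda)\E[cW]$. Jensen's inequality for the probability measure with density $c/\E[c]$ gives
\[
\E[cW]^{-5}\le\E[c]^{-6}\,\E[cW^{-5}]\le K\big((1+y)^{-5}+b\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:loss}]
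By \eqref{eq:sigma}, an eligible child $j\notin S$ satisfies $\xi_j>\sigma_{Ij}$. Condition on the trees, $I$, all of the $w_k$, and the $\xi_k$ with $k\ne j$. This inequality then has probability
\[
e^{-r_j\sigma_{Ij}}\le Kr_j^{-11}(1+\sigma_{Ij})^{-11}.
\]
Apply Lemma \ref{lem:pairs} with $p=11$, $F=\one_{c>0,X>t}$ and $G=r^{-11}\min(1,w)$. Using \eqref{eq:m1} and $m(0)\le m(w)$, we find
\[
\E[\kappa L;X_I>t]\le\frac{Km(0)}\lambda\,\E\big[F\cdot(1+m(w))^{-11}\big]\le\frac K\lambda\,\E\big[F\cdot(1+m(w))^{-10}\big].
\]
Substituting the square of \eqref{eq:m2} proves the proposition.
\end{proof}

\section{Transience at the critical value}\label{sec:crit}

Define $\lambda_c=\sup\{\lambda:\alpha(\lambda)>0\}$. By Theorems \ref{th:trans} and \ref{th:rec}, this number is positive and finite.

\begin{theorem}\label{th:crit}
We have $\alpha(\lambda_c)>0$. In particular, $\alpha$ is discontinuous at $\lambda_c$.
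\end{theorem}

The reason is that $b$ cannot be both small and positive. When $b$ is small, infecting a second child with an infinite subtree almost always makes $X$ very large. This is incompatible with \eqref{eq:stat}.

\begin{lemma}\label{lem:gap}
There is an $\eps\in(0,1)$ such that $b(\lambda)\ge\eps$ for all $\lambda\in[\lambda_c/2,\lambda_c)$.
\end{lemma}

\begin{proof}
In this proof $K$ may depend on the law of $Z$, and $K_t$ may also depend on a parameter $t\ge2$. Neither depends on $\lambda\in[\lambda_c/2,\lambda_c)$. We repeatedly use the bound
\begin{equation}\label{eq:markov}
\P(c>0,w\le y)\le(1+y)^5b.
\end{equation}

Put $\pi=\E[c;c>0,X\le t]$. Since $w\le X$, we have $\pi\le K_tb$. By \eqref{eq:wc}, on $\{c>0\}$ we have $(1+w)^{-10}\le2c$ and $X\le2(1+w)^2$. Therefore
\[
\E[(1+w)^{-10};c>0,X\le t]\le2\pi,\qquad\E[(1+w)^{-10};c>0,X>t]\le2b/t.
\]
Lemma \ref{lem:gain} and Proposition \ref{pr:loss} now give
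\begin{equation}\label{eq:gap1}
b\le K(\pi+b/t+b^2),\qquad\E[\kappa L;X_I>t]\le K(b/t+b^2).
\end{equation}

It remains to bound $\pi$. Fix $n\ge2$ with $\P(Z=n)>0$, and set
\[
\zeta=\frac{\P(Z=n)\E[c]}{n+1}\,\E\big[1-e^{-c\lambda_c/(2n+2)}\big]\in(0,1),\qquad s=\frac{2t}\zeta,\qquad\psi(x)=\Big(1-\frac xs\Big)_+.
\]
We claim that on $\{c>0\}$,
\begin{equation}\label{eq:point}
\psi(X)-\psi(X_I)\le\frac ts\one_{X_I\le t}-\one_{X_I\le t,\,X\ge s}+L\one_{X_I>t}+\one_{X<s}\sum_{j\ne I}h_j\one_{X_j<s}.
\end{equation}
If $X_I\le t$, this holds because $\psi(X_I)\ge1-t/s$ and $\psi(X)\le1-\one_{X\ge s}$. If $X_I>t$ and $X\ge s$, the left side is nonpositive. If $X_I>t$ and $X<s$, it follows from Lemma \ref{lem:jensen}.

Multiply \eqref{eq:point} by $\kappa$ and take expectations. The left side gives zero by \eqref{eq:stat}. By \eqref{eq:stat} and $\kappa\le c$, the first term on the right gives at most $t\pi/s=\zeta\pi/2$. The third term is bounded in \eqref{eq:gap1}.

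For the second term, consider the event
\[
\Big\{Z=n,\ I=1,\ X_1\le t,\ c_2>0,\ \xi_2\le\frac{\lambda_c}{2n+2},\ w_2\ge ns\Big\}.
\]
On this event $2\in S$, and so $X\ge w_2/C\ge s$. Using $\kappa h_1\ge c_*c_1/(n+1)$, independence and \eqref{eq:markov}, we get
\[
\E[\kappa;X_I\le t,X\ge s]\ge\big(\zeta-(1+ns)^5b\big)\pi\ge\zeta\pi-K_tb^2.
\]

For the fourth term, $X<s$ implies $\sigma_{Ij}\le\lambda_cs$ by \eqref{eq:sigma}. Thus $\one_{X<s}\le K_t(1+\sigma_{Ij})^{-5}$. Also $h_j\one_{X_j<s}\le G_j/C$, where $G=\one_{c>0,w\le s}$. By Lemma \ref{lem:pairs}, \eqref{eq:m2} and \eqref{eq:markov}, the fourth term gives at most
\[
K_t\,\P(c>0,w\le s)\,\E[(1+m(w))^{-5};c>0]\le K_tb^2.
\]

Altogether, $\zeta\pi/2\le Kb/t+K_tb^2$. Inserting this into \eqref{eq:gap1} yields $b\le Kb/t+K_tb^2$. Fix $t\ge2K$. Since $b>0$ for $\lambda<\lambda_c$, we conclude that $b\ge1/(2K_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
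Choose $y$ with $(1+y)^{-5}=\eps/2$. For $\lambda\in[\lambda_c/2,\lambda_c)$, Lemma \ref{lem:gap} gives $\P(c>0,w\le y)\ge\eps/2$. By \eqref{eq:alpha} and \eqref{eq:wc},
\[
\alpha(\lambda)\ge\eps':=\frac{\eps e^{-\lambda_cy}}{4(1+y)}.
\]
For each finite $U$, the function $\alpha_U(\lambda)$ is $|U|$-Lipschitz, by the standard coupling of Poisson variables. Since $\alpha_U\ge\alpha$, letting $\lambda\uparrow\lambda_c$ gives $\alpha_U(\lambda_c)\ge\eps'$. By \eqref{eq:inf}, $\alpha(\lambda_c)\ge\eps'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Theorems \ref{th:trans} and \ref{th:rec} give \eqref{eq:main}. By Theorems \ref{th:01} and \ref{th:crit}, on almost every infinite tree the model is transient at $\lambda_c$ and recurrent at $\lambda_c+1/k$ for every $k\ge1$. The remaining values of $\lambda$ follow by monotonicity.
\end{proof}

\section{An example and open questions}\label{sec:q}

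\subsection{The mean does not determine the critical value}

Michelen and Rosenberg \cite{MR} asked for two offspring distributions, at least $2$ and with finite fifth moments, that have equal means and different critical values. Johnson and Junge \cite{JJ} had raised the possibility that the critical value of an irregular tree has the order of its branching number. For an infinite Galton-Watson tree the branching number is almost surely $\E[Z]$ (see \cite{LP}). The following example answers the first question and rules out that possibility.

\begin{cor}\label{cor:mean}
For $d\ge3$, let $Z_1=d$, and let $Z_2$ be uniform on $\{2,2d-2\}$. Both have mean $d$, while $\lambda_c(Z_1)\ge(d+1)/K$ and $\lambda_c(Z_2)\le6K$ for an absolute constant $K$.
\end{cor}

\begin{proof}
Both distributions have $\delta=1$, and $\E[1/(Z_2+1)]\ge1/6$. Apply \eqref{eq:main}.
\end{proof}

\subsection{Further questions}

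The constants in \eqref{eq:main} deteriorate as $\delta\to0$, so our bounds do not identify the order of $\lambda_c$ for nearly critical trees.

\begin{question}
How does $\lambda_c$ behave as $\eps\to0$ when $Z\sim\Poiss(1+\eps)$?
\end{question}

It is asked in \cite{MR} whether $\lambda_c$ is monotone with respect to some stochastic order. If $Z_2$ stochastically dominates $Z_1\ge2$, then \eqref{eq:main} gives $\lambda_c(Z_1)\le K^2\lambda_c(Z_2)$ with an absolute constant $K$.

\begin{question}
Can $K^2$ be replaced by $1$ in this inequality?
\end{question}

\appendix

\section{Moments of the escape probability}\label{app}

We use the standard decomposition of a supercritical tree \cite[Proposition 5.28]{LP}. Conditioned on survival, the vertices with infinitely many descendants form a Galton-Watson tree without leaves, in which a vertex has exactly one child with probability $f'(q)$. Conditioned on extinction, $\bT$ is a Galton-Watson tree with mean offspring $f'(q)$.

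\begin{proof}[Proof of Lemma \ref{lem:moments}]
(i) Condition on survival. In the leafless tree just described, keep at most the first two children of each vertex. After adding $\rho$, we obtain a binary tree whose edges have been replaced by paths. There are $2^k$ paths in generation $k\ge0$. The length $\ell$ of each satisfies $\P(\ell>j)=f'(q)^j\le(1-\delta)^j$ for $j\ge1$.

The number $1/c$ is the effective resistance from $\rho$ to infinity in $\bT^+$. By Thomson's principle, it is at most the energy of the unit flow that splits equally at each branch point of this subtree. Minkowski's inequality under the conditional law gives
\[
\|1/c\|_p\le\sum_{k\ge0}2^k4^{-k}\|\ell\|_p\le K_p.
\]
In particular $c>0$ almost surely on survival. By Jensen's inequality, $\E[c^2]\ge(1-q)\|1/c\|_2^{-2}\ge1/K$.

(ii) The case $n=0$ is trivial. For $n\ge1$, the event $\mathcal B=\{\Gamma_n\le n\E[c]/2\}$ has probability at most $e^{-n\E[c]/8}$ by Chernoff's bound. This gives the first estimate, and Markov's inequality gives the second. By (i), $\E[\Gamma_n^{-2p};\Gamma_n>0]\le nK_p$. Splitting according to $\mathcal B$ and using the Cauchy-Schwarz inequality,
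\[
\E[\Gamma_n^{-p};\Gamma_n>0]\le\Big(\frac2{n\E[c]}\Big)^p+(nK_p)^{1/2}e^{-n\E[c]/16}\le K_p(n+1)^{-p}.
\]

(iii) The decomposition gives $\E[|\bT|;|\bT|<\infty]=q/(1-f'(q))$. Since $f$ is increasing and $f(q)=q$, we have $\theta=\int_0^1f(s)\,ds\ge q(1-q)$, and the bound follows.
\end{proof}

\end{document}
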